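# An Orthogonal Projection in the Hilbert–Schmidt Class and the Camassa–Holm Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L.-C. Li's factorization theorem on the Hilbert–Schmidt group, in which the orthogonal factor is found as the intersection of two perpendicular affine subspaces. The explicit solutions of the associated Lax equation and of the Camassa–Holm equation follow.

## 1. Introduction

The Camassa–Holm (CH) equation [CH] has global solutions when the initial momentum is positive [CE], [Con]. Camassa [C] found that along characteristics these solutions give rise to an isospectral integro-differential equation. Li [L] solved that equation, and with it the CH equation, by a continuous analog of the QR factorization. His main result [L, Theorems 3.1 and 3.2] has two parts. First, every invertible Hilbert–Schmidt perturbation $g$ of the identity on $L^2(\mathbb R)$ factors uniquely into a Volterra factor, given by an explicit formula, and an orthogonal factor. Second, the factors of a one-parameter group solve the Lax equation.

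The proof in [L] belongs to the Gohberg–Krein theory of triangular factorization. (See [GK, Chapter IV], and [D, Section 2] for continuous kernels.) It has three stages.

1. A Fredholm equation is solved on each half-line, and the solutions are assembled into a kernel, which has to be measurable and square integrable.
2. The resulting Volterra factors are inverted by a Neumann series, whose convergence rests on a factorial estimate for iterated kernels.
3. The lower–upper factorization of $gg^*$ so obtained is shown to be a Cholesky factorization, and the orthogonal factor is extracted from it.

The simplest treatment of the first stage that we know is the one in [H, Section 4]. There the Fredholm equations are regarded as a single coercive equation for a triangular Hilbert–Schmidt operator, which also gives smooth dependence on the data. This leaves the other two stages as they are.

Our purpose is to replace all three stages by one application of the projection theorem. Let $\mathfrak l$ and $\mathfrak u$ be the lower and upper triangular Hilbert–Schmidt operators. The affine spaces
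$$g^{-1}(I+\mathfrak l)\qquad\text{and}\qquad g^*(I+\mathfrak u)$$
have directions which are orthogonal complements, so they meet in exactly one point. *That point is the orthogonal factor.* The verification, and uniqueness as well, come from the fact that a normal element of $\mathfrak l$ is zero, which takes one line to prove. Thus existence and uniqueness require no integral equation, no series, no estimate and no preliminary factorization of $gg^*$. Li's formula and the smoothness of the factors are read off afterwards.

Section 2 fixes the notation and proves the fact about normal operators. Section 3 proves both parts of Li's result. In Section 4 we deduce the solution of the CH equation, in a form that avoids the integration over time in [L].

We end this introduction with the sources of the method. The idea of producing a unitary factor by an orthogonal projection goes back to Helson and Lowdenslager [HL], and to Arveson [A] for algebras with a finite trace. We adapt it to a setting where the identity has infinite trace, by working in the affine space of Hilbert–Schmidt perturbations of $I$. The differentiation in Theorem 3.2 is the standard one for Toda flows [Sy], [STS], and is also used in [L]. A different approach reverses that computation and obtains the factors of an exponential by solving three operator differential equations; see [BR] for the case of a discrete basis.

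## 2. Triangular operators and the integro-differential equation

Let $\mathfrak g$ be the space of Hilbert–Schmidt operators on the real space $L^2(\mathbb R)$. We use the same letter for an operator and its kernel, and identities between kernels are understood almost everywhere. The space $\mathfrak g$ is a two-sided ideal of the bounded operators, and it is a Hilbert space with inner product
$$(A,B)_2=\operatorname{tr}(A^*B)=\iint A(x,y)B(x,y)\,dx\,dy .$$
For any bounded operator $T$,
$$(TA,B)_2=(A,T^*B)_2. \tag{2.1}$$

Let $\mathfrak l$ consist of the kernels which vanish for $x<y$, and $\mathfrak u$ of those which vanish for $x>y$. These are closed subalgebras of $\mathfrak g$, they are exchanged by the adjoint, and
$$\mathfrak u=\mathfrak l^{\perp}. \tag{2.2}$$
We write $A_-$ for the orthogonal projection of $A$ onto $\mathfrak l$. If $\mathfrak k$ denotes the skew-symmetric elements of $\mathfrak g$, then $\mathfrak g=\mathfrak l\oplus\mathfrak k$, with projections
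$$\Pi_{\mathfrak l}A=(A+A^*)_-,\qquad \Pi_{\mathfrak k}A=A-\Pi_{\mathfrak l}A .$$

The *Hilbert–Schmidt group* $G$ is the set of invertible operators in $I+\mathfrak g$. It is closed under inversion because $g^{-1}-I=-g^{-1}(g-I)$. We put
$$\mathcal L=I+\mathfrak l,\qquad \mathcal K=\{k\in G\mid k^*k=kk^*=I\}.$$
It is classical that $\mathcal L$ is a subgroup of $G$, but we shall use only the evident fact that it is closed under products.

The following lemma is the continuous version of the statement that a normal triangular matrix is diagonal.

**Lemma 2.1.** *The only normal operator in $\mathcal L$ is $I$. In particular, a symmetric or orthogonal element of $\mathcal L$ equals $I$.*

*Proof.* Let $V\in\mathfrak l$ satisfy $VV^*=V^*V$, and let $\rho$ be multiplication by $\arctan x$. Then
$$0=\operatorname{tr}\big(\rho(VV^*-V^*V)\big)=(V,\rho V-V\rho)_2=\iint_{x>y}(\arctan x-\arctan y)\,V(x,y)^2\,dx\,dy,$$
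so $V=0$. $\square$

The equation to be solved is the Lax equation
$$\dot K=\tfrac12[\Pi_{\mathfrak l}K,K]=\tfrac12[K,\Pi_{\mathfrak k}K],\qquad K(0)=K_0\in\mathfrak g. \tag{2.3}$$
Its right-hand side is a continuous quadratic map of $\mathfrak g$, hence locally Lipschitz, so there is at most one solution. For symmetric $K$ we have $\Pi_{\mathfrak l}K=2K_-$. The equation then reads $\dot K=[K_-,K]$, which is Camassa's integro-differential equation
$$\dot K(x,y)=\int_{-\infty}^xK(x,z)K(z,y)\,dz-\int_y^\infty K(x,z)K(z,y)\,dz. \tag{2.4}$$

## 3. Solution by orthogonal projection

For $A\in\mathfrak g$, let $A_y$ be the compression of $A$ to $L^2(-\infty,y)$. To state the formula as in [L], we recall that the regularized determinant $\det_2(I+A)=\det\big((I+A)e^{-A}\big)$ is nonzero when $I+A$ is invertible [S, Chapter 9]. In that case the first minor is
$$D_2(A)=-A(I+A)^{-1}\,{\det}_2(I+A). \tag{3.1}$$

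**Theorem 3.1.** *Every $g=I+K\in G$ has a unique factorization*
$$g=b_-b_+^{-1},\qquad b_-\in\mathcal L,\quad b_+\in\mathcal K. \tag{3.2}$$
*The factors depend smoothly on $g$ in the Hilbert–Schmidt norm, and $b_-^{-1}\in\mathcal L$. Put $S=gg^*-I=K+K^*+KK^*$. The kernel of $C=(b_-^{-1})^*-I$ vanishes for $x>y$, and for $x<y$ it is*
$$C(x,y)=-\big((I+S_y)^{-1}S(\cdot,y)\big)(x)=-S(x,y)-\frac{\big(D_2(S_y)S(\cdot,y)\big)(x)}{\det_2(I+S_y)}. \tag{3.3}$$

*Proof. Existence.* By (2.1) and (2.2), the orthogonal complement of the closed subspace $g^{-1}\mathfrak l$ of $\mathfrak g$ is $g^*\mathfrak u$. Since $g^*-g^{-1}\in\mathfrak g$, there are unique $B\in\mathfrak l$ and $C\in\mathfrak u$ with
$$g^*-g^{-1}=g^{-1}B-g^*C. \tag{3.4}$$
We may therefore define
$$k=g^{-1}(I+B)=g^*(I+C). \tag{3.5}$$
The symmetric operator $k^*k=(I+C^*)(I+B)$ lies in $\mathcal L$, so $k^*k=I$ by Lemma 2.1. Hence $I-kk^*$ is an orthogonal projection. With $X=k-I\in\mathfrak g$, this projection equals $X^*X-XX^*$, so it has trace zero and vanishes. Thus $b_+=k\in\mathcal K$ and $b_-=I+B=gk$ satisfy (3.2), and
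$$b_-^{-1}=k^*g^{-1}=I+C^*\in\mathcal L .$$

*Uniqueness.* Suppose that $gk'=b'$ with $k'\in\mathcal K$ and $b'\in\mathcal L$. The orthogonal operator $k^*k'=(I+C^*)b'$ lies in $\mathcal L$. By Lemma 2.1, $k'=k$, and so $b'=b_-$.

*Smoothness.* The map $T_g(B,C)=g^{-1}B-g^*C$ is a bounded linear bijection $\mathfrak l\times\mathfrak u\to\mathfrak g$ which depends smoothly on $g$ in operator norm. Since inversion is smooth, the solution $T_g^{-1}(g^*-g^{-1})$ of (3.4) is smooth in $g$, and so are $b_\pm$.

*The formula.* Multiplying (3.5) on the left by $g$ gives
$$B=C+SC+S. \tag{3.6}$$
The kernel $B(x,y)$ vanishes for $x<y$, and $C(\cdot,y)$ is supported in $(-\infty,y)$. So for almost every $y$,
$$(I+S_y)\,C(\cdot,y)=-S(\cdot,y)\quad\text{in }L^2(-\infty,y).$$
The operator $I+S_y$ is invertible, being a compression of $gg^*\ge\|g^{-1}\|^{-2}I$. This gives the first expression in (3.3), and (3.1) turns it into the second. $\square$

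**Theorem 3.2.** *Let $K_0\in\mathfrak g$, and let $b_\pm(t)$ be the factors (3.2) of $g(t)=\exp(-\frac12tK_0)$. Then*
$$K(t)=b_-(t)^{-1}K_0\,b_-(t)=b_+(t)^{-1}K_0\,b_+(t) \tag{3.7}$$
*is the solution of (2.3) for all $t\in\mathbb R$.*

*Proof.* By Theorem 3.1 the factors are smooth in $t$, and $b_\pm(0)=I$. The two expressions in (3.7) agree because $b_-=gb_+$ and $g$ commutes with $K_0$. Differentiating $b_-=gb_+$ gives
$$\tfrac12K=-b_-^{-1}\dot b_-+b_+^{-1}\dot b_+ .$$
The first term on the right is in $\mathfrak l$, since $b_-^{-1}\in\mathcal L$ and $\dot b_-\in\mathfrak l$. The second is in $\mathfrak k$, since $b_+^*b_+=I$. Therefore
$$b_-^{-1}\dot b_-=-\tfrac12\Pi_{\mathfrak l}K,\qquad b_+^{-1}\dot b_+=\tfrac12\Pi_{\mathfrak k}K. \tag{3.8}$$
Now (3.7) gives $\dot K=[K,b_\pm^{-1}\dot b_\pm]$, which is (2.3). $\square$

To write the solution as a kernel, take $S=g(t)g(t)^*-I$ and define $C$ by (3.3). By (3.6),
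$$B(x,y;t)=S(x,y;t)+\int_{-\infty}^yS(x,z;t)\,C(z,y;t)\,dz,\qquad x>y .$$
Since $K(t)=(I+C^*)K_0(I+B)$, we obtain
$$
\begin{aligned}
K(x,y;t)&=N(x,y;t)+\int_y^\infty N(x,z;t)\,B(z,y;t)\,dz,\\
N(x,y;t)&=K_0(x,y)+\int_{-\infty}^xC(z,x;t)\,K_0(z,y)\,dz.
\end{aligned}\tag{3.9}
$$
If $K_0$ is symmetric, then so is $K(t)=b_+^*K_0b_+$, and $S=e^{-tK_0}-I$. In that case (3.9) is the solution formula [L, (3.36)] for (2.4).

**Remark 3.3.** (a) The Fredholm equations of [L], in the operator form used in [H], are the normal equations of the projection (3.4). They arise on multiplying (3.5) by $g$, and this step removes the orthogonal factor from view. Keeping both expressions for $k$ gives its orthogonality, the inverse of $b_-$ and uniqueness directly.

(b) The differentiability of the factors is used without comment in [L]. Here it is part of Theorem 3.1.

## 4. Integration of the Camassa–Holm equation

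We write the CH equation as
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},\qquad u(\cdot,0)=u_0. \tag{4.1}$$
Assume that $u_0\in H^3(\mathbb R)$ and that $m_0=u_0-u_0''$ is positive and integrable. This includes the Schwartz data considered in [L].

As in [L], we take the existence of the solution from the literature and seek a formula for it. By [CE] and [Con], problem (4.1) has a unique solution $u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$. Moreover, the characteristics
$$\dot q(\xi,t)=u(q(\xi,t),t),\qquad q(\xi,0)=\xi,$$
are increasing $C^1$ diffeomorphisms of the line and satisfy $m(q,t)\,q_\xi^2=m_0$.

Put $p=m_0/q_\xi=m(q,t)\,q_\xi$. Then $\dot p=-u_x(q,t)\,p$, and
$$u(x,t)=\tfrac12\int e^{-|x-y|}m(y,t)\,dy=\tfrac12\int e^{-|x-q(\eta,t)|}\,p(\eta,t)\,d\eta. \tag{4.2}$$
It is thus enough to find $q$ and $p$.

**Corollary 4.1.** *Let*
$$K_0(\xi,\eta)=\tfrac12e^{-|\xi-\eta|/2}\sqrt{m_0(\xi)m_0(\eta)},\qquad \alpha_0(\xi)=\sqrt{m_0(\xi)}\,e^{\xi/2},$$
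*and let $C(\cdot,\cdot\,;t)$ be given by (3.3) with $S=e^{-tK_0}-I$. For each $t\ge0$, the continuous function $\alpha=\sqrt p\,e^{q/2}$ is given almost everywhere by*
$$\alpha(\xi,t)=\alpha_0(\xi)+\int_{-\infty}^\xi C(\eta,\xi;t)\,\alpha_0(\eta)\,d\eta. \tag{4.3}$$
*The solution of (4.1) is (4.2), with*
$$e^{-q(\xi,t)}=\int_\xi^\infty\frac{m_0(\eta)}{\alpha(\eta,t)^2}\,d\eta,\qquad p=\alpha^2e^{-q}. \tag{4.4}$$

*Proof.* Put $\beta=\sqrt p\,e^{-q/2}$, and let $K$ be Camassa's kernel, that is, the symmetric kernel with
$$K(\xi,\eta;t)=\tfrac12\alpha(\xi,t)\beta(\eta,t)\qquad\text{for }\xi\le\eta. \tag{4.5}$$
It equals $K_0$ at $t=0$. Evaluating $u\mp u_x$ at $x=q(\xi,t)$ by means of (4.2), we find
$$
\begin{aligned}
\dot\alpha&=\tfrac12(u-u_x)\,\alpha=\tfrac12\beta\int_{-\infty}^\xi\alpha^2\,d\eta=K_-\alpha,\\
\dot\beta&=-\tfrac12(u+u_x)\,\beta=-\tfrac12\alpha\int_\xi^\infty\beta^2\,d\eta=-(K_-)^*\beta.
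\end{aligned}\tag{4.6}
$$
On a bounded time interval $u$ and $u_x$ are bounded, so
$$|\alpha|+|\dot\alpha|\le c\,\alpha_0,\qquad |K|+|\dot K|\le c\sqrt{m_0(\xi)m_0(\eta)} .$$
By dominated convergence, $K$ is a $C^1$ curve in $\mathfrak g$, and $\alpha$ is a $C^1$ curve in every $L^2(-\infty,y)$.

For $\xi<\eta$, (4.5) and (4.6) give
$$(K_-K)(\xi,\eta)=\tfrac12\dot\alpha(\xi)\beta(\eta),\qquad (KK_-)(\xi,\eta)=-\tfrac12\alpha(\xi)\dot\beta(\eta).$$
Hence $\dot K=[K_-,K]$ for $\xi<\eta$. Both sides are symmetric, since $[K_-,K]=[K_-,(K_-)^*]$. So $K$ solves (2.3), and it is the solution given by Theorem 3.2.

Operators in $\mathfrak l$ act on each $L^2(-\infty,y)$ by compression, and this action respects products. By (3.8), $\dot b_-=-b_-K_-$. Together with (4.6), this shows that $b_-\alpha$ is independent of $t$. Therefore $\alpha=b_-^{-1}\alpha_0=(I+C^*)\alpha_0$, which is (4.3).

Finally, $m_0/\alpha^2=q_\xi e^{-q}$ and $q\to+\infty$ as $\xi\to+\infty$. Integration gives (4.4). $\square$

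**Remark 4.2.** (a) The proof shows that (4.5) is the continuous representative of the kernel (3.9). From (4.2) and (4.5) we therefore also recover the formulas [L, (4.19), (4.22)]:
$$p(\xi,t)=2K(\xi,\xi;t),\qquad q(\xi,t)=\xi+\int_0^t\!\!\int_{\mathbb R}\frac{K(\xi,\eta;\tau)^2}{K(\xi,\xi;\tau)}\,d\eta\,d\tau .$$

(b) Up to a constant, $\alpha$ and $\beta$ are the functions $\ell_\pm$ in the appendix of [L], and the rule $\alpha=b_-^{-1}\alpha_0$ is suggested by [L, Proposition 2.8]. McKean [M] had earlier expressed the characteristics through Fredholm determinants, by a different method and under different assumptions.
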